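# Multicolour Ramsey numbers of loose paths: the star colouring is not optimal, but nearly so

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that the $r$-colour Ramsey number of the $k$-uniform loose path with three edges is $r+3k-3$, the value given by colouring with stars. We disprove this for every $k\ge3$, by a constant factor. For $k=3$ the Ramsey number is at least $(6/5-o(1))r$. We also show that, for loose paths of every length and many colours, the star colouring is optimal up to a factor $1+k^{-(1-o(1))k}$. The best previous factors for large $k$ were $250$ for three edges and $k$ in general.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph, identified with its edge set. For a $k$-graph or a family of $k$-graphs $\mathcal F$, let $R(\mathcal F;r)$ be the least $n$ such that every $r$-colouring of the $k$-subsets of $[n]$ contains a monochromatic member of $\mathcal F$. Unless stated otherwise, asymptotic notation refers to $r\to\infty$ or $n\to\infty$, with the other parameters fixed.

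The *expansion* $G^{(k)}$ of a graph $G$ is obtained by adding $k-2$ new vertices to each edge. The *loose path* $P_\ell^{(k)}$ and the *loose cycle* $C_\ell^{(k)}$ are the expansions of the path and the cycle with $\ell$ edges. The family $\mathcal P_\ell^{(k)}$ of *minimal paths* consists of all sequences of $\ell$ edges in which two edges meet exactly when they are consecutive. It contains $P_\ell^{(k)}$.

Let $k,\ell\ge3$ and $t=\lfloor(\ell-1)/2\rfloor$. None of these paths and cycles has a vertex cover of size $t$. So their Ramsey numbers exceed $tr$, by the *star colouring*: take $r$ blocks of $t$ vertices, and colour each $k$-set by the first block it meets.

### Previous results

Using a clique as the last colour gives $R(P_3^{(k)};r)\ge r+3k-3$. Equality is conjectured for all $k\ge3$ and all $r$; see Łuczak, Polcyn and Ruciński [12], and also [2, 4, 11]. A series of papers ending with [14] verified this for $k=3$ and $r\le10$.

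Han, Polcyn and Ruciński [10] proved that $R(\mathcal P_4^{(3)};r)=r+6$ for $r\le4$, and gave the general lower bound $r+\sqrt[3]{6r}+1$. Gyárfás and Raeisi [9] proved that $r+5\le R(C_3^{(3)};r)\le3r$ for $r\ge3$. To our knowledge, all previous lower bounds have the form $(1+o(1))tr$.

The best previous upper bounds for large $r$ are as follows.

- In general, Turán numbers give $R(P_\ell^{(k)};r)\le(k+o(1))tr$; see [4, 8].
- For every $k$, $R(P_3^{(k)};r)\le250r$ [12].
- Bohman and Zhu [2] proved $R(P_3^{(3)};r)<1.531r$, and showed that the Caccetta–Häggkvist conjecture would give $(3/2+o(1))r$. Cao and Wang [3] recently proved $R(P_\ell^{(3)};r)\le(2000/1307+o(1))tr$, extending the same coefficient to all $\ell$.

### New results

The conjecture fails in every uniformity, for a very general reason.

**Theorem 1.** For every $k\ge3$ there is an integer $q\le4^{k^{k+1}}$ with the following property. Let $t\ge1$, and let $\mathcal F$ be a family of connected $k$-graphs, none of which has a vertex cover of size at most $t$. Then
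$$R(\mathcal F;r)>(q+1)\,t\,\lfloor r/q\rfloor .$$

This applies to all loose paths, loose cycles and minimal paths with at least three edges. It also refutes the value $r+5$ expected in [2] for the messy path $\{abc,bcd,def\}$.

On the other hand, the possible gain over the star colouring tends to zero very quickly with $k$.

**Theorem 2.** Let $k,\ell\ge3$ and $t=\lfloor(\ell-1)/2\rfloor$. Then
$$R(\mathcal P_\ell^{(k)};r)\le R(P_\ell^{(k)};r)\le(1+\varepsilon_k+o(1))\,tr,\qquad \varepsilon_k=\big(k^{1/(k-1)}-1\big)^{k-1}.$$

Here $\varepsilon_4<0.203$, $\varepsilon_5<0.061$, $\varepsilon_{10}<0.00002$, and $\varepsilon_k=k^{-(1-o(1))k}$ as $k\to\infty$. For triple systems we sharpen both theorems.

**Theorem 3.** Let $\ell\ge3$ and $t=\lfloor(\ell-1)/2\rfloor$.

(a) For large $r$,
$$\tfrac65\,tr-O(\log r)\le R(P_\ell^{(3)};r)\le1.504\,tr .$$
The lower bound also holds for $C_\ell^{(3)}$.

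(b) $R(\mathcal P_4^{(3)};r)>7\lfloor r/6\rfloor$.

(c) $R(C_3^{(3)};r)>4\lfloor (r-2)/3\rfloor$.

The upper bound method extends to expansions of arbitrary graphs. The *crosscut number* $\sigma(G)$ is the minimum of $|I|+e(G-I)$ over independent sets $I$ of $G$. It is the least size of a set meeting every edge of $G^{(k)}$ exactly once.

**Theorem 4.** Let $G$ be a connected graph with treewidth $w$ and $\sigma=\sigma(G)\ge2$. Let $I$ attain $\sigma$, and put $s=\chi(G-I)$. For every $k\ge w+3$,
$$(\sigma-1)r-O(\log r)\le R(G^{(k)};r)\le\big(k^{s/(k-1)}+o(1)\big)(\sigma-1)r .$$

Thus the coefficient of $r$ tends to $\sigma-1$ as $k\to\infty$. In particular, $R(C_\ell^{(k)};r)\le(k^{2/(k-1)}+o(1))tr$ for $k\ge5$.

For Theorem 1 we shrink each star slightly, and place a second star of the same colour on the vertices set free. For the upper bounds we replace the usual edge count by a weighted count. The weights come from a fixed point theorem, and they force almost every vertex to be responsible for a $1/k$ share of the edges through it.

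## 2. Constructions

It suffices to cover all $k$-sets by $r$ families containing no forbidden $k$-graph. We call these families colours.

### 2.1. Proof of Theorem 1

Digraphs with the following two properties were first constructed by Anbalagan, Huang, Lovett, Norin, Vetta and Wu [1], using a theorem of Haight. We give a direct construction with an explicit size.

**Lemma 5.** There is a digraph $D$ on $q\le4^{k^{k+1}}$ vertices which has no closed directed walk of length at most $k$, and in which any set of at most $k$ vertices has a common in-neighbour.

*Proof.* Put $N=1+k+\dots+k^k\le\frac32k^k$. The vertices are the sequences $A=(A_0,\dots,A_k)$ of subsets of $[N]$ such that $|A_0|=1$ and, for $i\ge1$, $|A_i|\le k^i$ and $A_0\cap A_i=\emptyset$. There are at most $2^{(k+1)N}\le4^{k^{k+1}}$ of them. Put an arc $A\to B$ if $B_i\subseteq A_{i+1}$ for all $0\le i<k$.

A closed walk of length $j\in[k]$ through $A$ would give $A_0\subseteq A_j$, which is impossible.

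Given at most $k$ vertices $B$, let $A_{i+1}$ be the union of their sets $B_i$, for $0\le i<k$. Then $|A_{i+1}|\le k^{i+1}$, so some singleton $A_0\subseteq[N]$ avoids $A_1\cup\dots\cup A_k$. This $A$ is a common in-neighbour. ∎

Let $m=\lfloor r/q\rfloor$, and call the elements of $V(D)\cup\{*\}$ *types*. For each type $a$ and each $i\in[m]$, take a block $T_{a,i}$ of $t$ vertices of type $a$. This gives $(q+1)tm$ vertices. For $a\in V(D)$, let $X_a$ be the set of vertices whose type is $*$ or an out-neighbour of $a$.

For $(a,i)\in V(D)\times[m]$, colour $(a,i)$ consists of

- the $k$-sets contained in $X_a$ that meet $T_{*,i}$, and
- the $k$-sets disjoint from $X_a$ that meet $T_{a,i}$.

There are $qm\le r$ colours. Every component of a colour has a vertex cover of size at most $t$, so no colour contains a member of $\mathcal F$.

Let $e$ be a $k$-set. If $e$ meets some $T_{*,i}$, let $a$ be a common in-neighbour of the types other than $*$ occurring in $e$. Then $e\subseteq X_a$, so $e$ has colour $(a,i)$.

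Otherwise the types occurring in $e$ induce an acyclic subdigraph of $D$. Let $a$ be a sink of it. Then $e$ is disjoint from $X_a$ and meets some $T_{a,i}$, so $e$ has colour $(a,i)$. ∎

### 2.2. The lower bounds in Theorem 3

Let $S(v,A)$ be the set of triples consisting of $v$ and two other vertices from $A$. We call $A$ the *leaf set*. For $x$ in a copy of $\mathbb Z_{jm}$, put $J_x=\{x+1,\dots,x+m-1\}$, taken in the same copy. Considering a longest cyclic gap gives the following fact.

$(*)$ Every nonempty set of at most $j$ points of $\mathbb Z_{jm}$ contains a point $x$ such that the set is disjoint from $J_x$.

**Part (a).** Take disjoint sets $W=\mathbb Z_m$, $U=\mathbb Z_{2m}$ and $Z=\mathbb Z_{3m}$. The *level* of a vertex is its residue modulo $m$, in $\{0,\dots,m-1\}$. Write $w_i$ for the vertex of $W$ of level $i$, write $U_{<i}$ for the set of vertices of $U$ of level less than $i$, and so on.

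Each level $i$ provides five colours. Each of the two vertices $u\in U$ of level $i$ provides
$$S\big(u,\;Z\cup W_{<i}\cup(U\setminus J_u)\big)\;\cup\;S\big(w_i,\;W_{>i}\cup J_u\big).$$
Each of the three vertices $z\in Z$ of level $i$ provides
$$S\big(z,\;W\cup(Z\setminus J_z)\big)\;\cup\;S\big(w_i,\;U_{<i}\cup J_z\big).$$
Add the two stars $S(u,U_{>i})$, with $u\in U$ of level $i$, to two different colours among the last three. Finally, remove the vertices of level $i$ from all these leaf sets. Each colour is now a union of vertex-disjoint stars.

We check that every triple with three distinct levels is covered.

1. A triple meeting $Z$ but not $U$ is covered by a star centred in $Z$, by $(*)$.
2. A triple of type $UUZ$ or $UZZ$ is covered by a star centred in $U$, by $(*)$.
3. A triple inside $U$ is covered by the added star at its vertex of lowest level.
4. A triple of type $WWW$ or $WWU$ is covered at its lowest $W$-vertex $w_i$. Indeed, the two sets $J_u$ with $u$ of level $i$ contain all vertices of $U$ of other levels.
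5. A triple $\{w_i,u,z\}$ with $u\in U$ and $z\in Z$ is covered at $u$ if $u\in U_{>i}$, and at $w_i$ if $u\in U_{<i}$.
6. Consider $\{w_i,u,u'\}$ with $u,u'\in U$. If both lie in $U_{<i}$, it is covered at $w_i$. If both lie in $U_{>i}$, it is covered at $u$ or $u'$, by $(*)$. Suppose that $u\in U_{<i}$ and $u'\in U_{>i}$. If $u\notin J_{u'}$, it is covered at $u'$. If $u\in J_{u'}$, the arc from $u'$ to $u$ has no vertex of level $i$. Then $u,u'\in J_{u''}$ for some $u''$ of level $i$, and the triple is covered at $w_i$.

Now replace every vertex by $t$ copies of the same level, and every coloured triple by its $t^3$ copies. We have $6tm$ vertices and $5m$ colours. Every component of a colour has a vertex cover of size $t$.

It remains to colour the triples with a repeated level. Number the vertices of each level from $1$ to $6t$. Colour a triple inside one level by its three numbers; these colours are matchings.

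If a triple has a pair in level $i$ and its third vertex in level $j\ne i$, choose a position at which the binary expansions of $i$ and $j$ differ. Colour the triple by this position, the digit of $i$ there, and the two numbers of the pair. In such a colour any two pairs are equal or disjoint, and no third vertex lies in a pair. So an edge can meet another edge in exactly one vertex only at its third vertex. This excludes loose paths and cycles with at least three edges.

We have used $5m+O(\log m)$ colours on $6tm$ vertices, as required.

**Part (b).** Take $W=\mathbb Z_m$ and two copies $U,Z$ of $\mathbb Z_{3m}$. For $x\in U\cup Z$, let $I_x=\{x\}\cup J_x$, and let $\bar x\in W$ be the residue of $x$. Use the following $6m$ colours:
$$S\big(u,\,Z\cup(U\setminus I_u)\big)\cup S\big(\bar u,\,W\cup I_u\big)\qquad(u\in U),$$
$$S\big(z,\,W\cup(Z\setminus I_z)\big)\cup S\big(\bar z,\,U\cup I_z\big)\qquad(z\in Z).$$

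By $(*)$, the first stars cover the triples in $U\cup Z$ that meet $U$, and the triples in $Z\cup W$ that meet $Z$. For each $w\in W$, the sets $I_x$ with $\bar x=w$ partition $U\cup Z$. So the second stars cover the remaining types $WWW$, $WWU$, $WUU$ and $WUZ$.

Each colour has the form $S(v,A)\cup S(v',A')$ with $A\cap A'=\emptyset$. Suppose it contains a minimal path $e_1e_2e_3e_4$. Up to symmetry, $v$ lies in exactly $e_1,e_2$ and $v'$ in exactly $e_3,e_4$. Then $e_2\cap e_3\subseteq A\cap A'=\emptyset$, a contradiction.

**Part (c).** Take two copies $V_1,V_2$ of $\mathbb Z_{2m}$, and use $3m+2$ colours of three kinds.

- For each $j$ and each antipodal pair $\{x,x+m\}\subseteq V_j$, take the triples $\{v,a,y\}$ with $v\in\{x,x+m\}$, $a\in J_v$ and $y\in J_v\cup V_{3-j}$.
- For each $j$, take the triples formed by an antipodal pair of $V_j$ and a vertex of $V_{3-j}$.
- For each $0\le x<m$, take $S(x_1,V_1)\cup S(x_2,V_2)$, where $x_j$ is the copy of $x$ in $V_j$.

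The first two kinds cover all triples meeting both copies. A triple inside $V_j$ that is missed by the third kind lies in $\{m,\dots,2m-1\}$, and is covered by the first kind.

The last two kinds clearly contain no loose triangle. In a loose triangle of the first kind, two edges would share a centre $v$ and the third would have the other centre. The third edge would then need two vertices in $V_{3-j}$, which is impossible. ∎

## 3. An equilibrium lemma

Let $E$ be a family of $k$-subsets of $[n]$. Suppose that each $e\in E$ is divided among its vertices in *shares* $\omega(e,v)\ge0$, with $\sum_{v\in e}\omega(e,v)=1$. For a probability measure $\mu$ on $[n]$, define the *load* of $v$ by
$$\lambda_v(\mu)=k!\sum_{e\in E,\;e\ni v}\omega(e,v)\prod_{x\in e\setminus\{v\}}\mu(x).$$
The next lemma is a constrained version of Nash's theorem on symmetric equilibria [13].

**Lemma 6.** For every $k$ and $0<\delta<1$ there is $\eta>0$ such that the following holds for large $n$. If $E$ misses at most $\eta n^k$ of the $k$-sets, then there is a probability measure $\mu$, with $\mu(x)\le1/(\delta n)$ for all $x$, under which at least $(1-\delta)n$ vertices have load at least $1-\delta$.

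*Proof.* Let $\Delta\subseteq\mathbb R^n$ be the compact convex set of probability measures bounded by $1/(\delta n)$. Let $\pi$ be the nearest-point projection onto $\Delta$. By Brouwer's theorem, the map $\mu\mapsto\pi(\mu-\lambda(\mu))$ has a fixed point $\mu\in\Delta$. The standard characterization of the nearest point gives
$$\sum_v\nu(v)\lambda_v(\mu)\ge\sum_v\mu(v)\lambda_v(\mu)\qquad\text{for all }\nu\in\Delta .$$

The right side is the probability that $k$ independent samples from $\mu$ are distinct and form a member of $E$. This is at least $1-k^2/(\delta n)-k!\,\eta\,\delta^{-k}$, which exceeds $1-\delta$ for small $\eta$ and large $n$.

If at least $\delta n$ vertices had load below $1-\delta$, the uniform measure $\nu$ on them would lie in $\Delta$ and violate the inequality. ∎

## 4. The structure of a colour class

We use Füredi's intersection semilattice lemma [7], in the form given in [8, §3]. A *sunflower* is a family of sets whose pairwise intersections all equal one set, its *kernel*.

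> For all $k,p$ there is $c>0$ such that every $k$-graph $H$ has a $k$-partite subgraph $H^*$, with parts $V_1,\dots,V_k$ and $|H^*|\ge c|H|$, satisfying the following. Write $e_J=e\cap\bigcup_{i\in J}V_i$. There is a family $\mathcal J$ of proper subsets of $[k]$, closed under intersection, such that for every $e\in H^*$,
> $$\{e\cap f:f\in H^*,\,f\ne e\}=\{e_J:J\in\mathcal J\}.$$
> Each of these sets is the kernel of a sunflower of $p$ edges in $H^*$.

The next lemma is a routine application. The analysis of $\mathcal J$ follows [8, §3].

**Lemma 7.** Let $F=G^{(k)}$, where $G$ has treewidth $w\ge1$. Suppose that $k\ge w+3$, or that $k=3$ and $G$ is a path. For every $0<\eta<1$ there is $M$ such that the following holds for large $n$. Every $F$-free $k$-graph $H$ on $n$ vertices has a set $C$ of at most $M$ vertices, and a graph $\Gamma$ of maximum degree at most $M$, such that all but at most $\eta n^{k-1}$ edges of $H$ meet $C$ or contain an edge of $\Gamma$. Moreover, $\Gamma$ is empty unless $k=3$.

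*Proof.* Let $H'\subseteq H$ have at least $\eta n^{k-1}$ edges, and apply Füredi's lemma to $H'$ with $p=|V(F)|+1$. While embedding $F$, we can then extend any $e_J$ with $J\in\mathcal J$ to an edge by unused vertices. This has two consequences.

(A) *No $(w+1)$-set $Q$ has all its subsets in $\mathcal J$.*

Indeed, $G$ lies in a $w$-tree. So its vertices can be ordered in such a way that the first $w+1$ form a bag, each later vertex forms a bag with $w$ vertices of an earlier bag, and every edge lies in a bag. Given such a $Q$, we could embed the bags one by one onto sets of the form $e_Q$, using the kernels $e_{Q\setminus\{i\}}$. Every edge of $G$ would go to a kernel. Expanding these one by one would give $F$.

(B) *If $G$ is a path, then $\mathcal J$ does not contain two singletons.*

Otherwise we could build $F$ greedily, attaching new edges alternately in the two corresponding parts.

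Since $|H^*|>n^{k-2}$ for large $n$, no $k-2$ coordinates determine an edge. So every $(k-2)$-subset of $[k]$ is contained in a member of $\mathcal J$.

Put $K=\{i:[k]\setminus\{i\}\notin\mathcal J\}$. If $K$ were empty, $\mathcal J$ would contain all proper subsets of $[k]$, contrary to (A). So some $k-1$ coordinates determine an edge of $H^*$, and $|H^*|\le n^{k-1}$. Taking $H'=H$ shows that $|H|\le n^{k-1}/c$.

*Case 1: $|K|\ge2$, say $1,2\in K$.* For distinct $i,j\in K$ we must have $[k]\setminus\{i,j\}\in\mathcal J$. In particular $Q=\{3,\dots,k\}\in\mathcal J$. For $i\in Q$, intersecting $Q$ with $[k]\setminus\{i\}$ or with $[k]\setminus\{1,i\}$ shows that $Q\setminus\{i\}\in\mathcal J$. Thus all subsets of $Q$ are in $\mathcal J$.

By (A), we have $k=3$ and $G$ is a path. By (B), $\{1\},\{2\}\notin\mathcal J$. So two edges of $H^*$ sharing a vertex in $V_1\cup V_2$ share both their vertices there. Hence the pairs $e_{\{1,2\}}$ form a matching, and at least $c\eta n^2$ edges of $H'$ contain a pair of this matching.

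*Case 2: $|K|=1$, say $K=\{1\}$.* All proper subsets containing $1$ are in $\mathcal J$. No $(k-2)$-set $J\subseteq\{2,\dots,k\}$ is in $\mathcal J$, since otherwise all subsets of $J\cup\{1\}$ would be, contrary to (A). For each such $J$, therefore, $e_J$ determines the vertex of $e$ in $V_1$.

Let $d_v$ be the degree of $v\in V_1$ in $H^*$. By the Loomis–Whitney inequality, for one of these $k-1$ sets $J$ the edges through $v$ have at least $d_v^{(k-2)/(k-1)}$ projections $e_J$. Consequently
$$\sum_{v\in V_1}d_v^{(k-2)/(k-1)}\le kn^{k-2}.$$
Since $\sum_v d_v\ge c\eta n^{k-1}$, some vertex has degree at least $(c\eta/k)^{k-1}n^{k-1}$.

Add the matching of Case 1 to $\Gamma$, or the vertex of Case 2 to $C$. Remove the edges it accounts for, and repeat while at least $\eta n^{k-1}$ edges remain. Since $|H|\le n^{k-1}/c$, the number of steps is bounded. ∎

Call a $k$-graph *basic* if there are a vertex set $C_0$, pairwise disjoint vertex sets $X$, $Y$ and $S_v$ $(v\in C_0)$, and a perfect matching on $X$, such that every edge consists of

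- a vertex $v\in C_0$ and $k-1$ vertices of $S_v$, or
- (only if $k=3$) a pair of the matching and a vertex of $Y$.

For $P_3^{(3)}$, a description of this form is due to Łuczak and Polcyn and to Bohman and Zhu; see [2, §2], from which we take the word "locked".

**Proposition 8.** Let $k\ge3$, $t\ge0$ and $\eta>0$. For large $n$, every $P_{2t+2}^{(k)}$-free $k$-graph on $n$ vertices is the union of $t$ basic $k$-graphs and at most $\eta n^{k-1}$ further edges.

*Proof.* We use induction on $t$.

*Cleaning.* Apply Lemma 7 with $\eta/3$. Discard the exceptional edges and the $O(n^{k-2})$ edges meeting $C$ more than once. There remain two kinds of edges.

- A *star edge* has exactly one vertex in $C$, called its *head*.
- A *locked edge* is a triple $aby$ disjoint from $C$ with $ab\in\Gamma$. We fix one such representation, and call $ab$ its *pair* and $y$ its *head*.

In the current hypergraph, let $S_v$ be the set of non-head vertices of the star edges with head $v$. Let $Y$ be the set of heads of locked edges. Fix $L>2Mk(2t+5)$, and make the following deletions for as long as any of them removes an edge.

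1. Delete the star edges with head $v$ through a vertex $x\in S_v$, if there are fewer than $Ln^{k-3}$ of them.
2. Delete the locked edges with a given pair, or with a given head, if there are fewer than $L$ of them.
3. If a set $S_u\cap S_v$ (possibly with $u=v$) or $S_v\cap Y$ has fewer than $L$ vertices, delete all edges meeting it.

Each particular deletion occurs at most once, and vertices outside $C$ have degree $O(n^{k-2})$. So we lose $O(n^{k-2})$ edges. Call the result $H_1$. From now on $S_v$ and $Y$ refer to $H_1$.

In $H_1$ we can find each of the following:

- a star edge through given $v\in C$ and $x\in S_v$;
- a locked edge with a given pair that occurs in $H_1$;
- an edge with a given head that occurs in $H_1$.

In each case the other vertices of the edge can be chosen outside $C$ and outside any prescribed set of at most $k(2t+5)$ vertices. This holds because three given vertices lie in at most $n^{k-3}$ edges, and each vertex lies in at most $M$ pairs. All edges added below are chosen in this way, with unused new vertices.

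If $t=0$, any edge of $H_1$ would extend at its head to $P_2^{(k)}$. So $H_1$ is empty, and we are done. Assume that $t\ge1$.

*Removing one basic $k$-graph.* Choose a maximal $C_0\subseteq C$ such that $Y$ and the sets $S_v$ $(v\in C_0)$ are pairwise disjoint. Among the pairs of locked edges that avoid all these sets, choose a maximal matching $\Gamma_0$. The star edges with head in $C_0$ and the locked edges with pair in $\Gamma_0$ form a basic $k$-graph.

Remove it from $H_1$. Then, for every $y$ that is the head of fewer than $L$ remaining locked edges, discard those edges. This loses $O(n)$ edges. Call the result $H_2$, and note that its edges avoid $C_0$. By induction, it suffices to show that $H_2$ is $P_{2t}^{(k)}$-free.

**Claim.** Let $z$ be the head of an edge of $H_2$. Let $B$ be a set of at most $k(2t+2)$ vertices disjoint from $C_0\cup\{z\}$. Then $H_1$ contains a loose path avoiding $B$, with $z$ in its first edge only, which either has three edges, or has two edges and avoids $C_0$.

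We first find an edge $e$ with head $z$ that avoids $B\cup C_0$, and a vertex $x\in e\setminus\{z\}$, such that one of the following holds:

(i) $x\in Y$;

(ii) $x\in S_v$ for some $v\in C_0$;

(iii) $xx'\in\Gamma_0$ for some $x'\notin B\cup e$.

Suppose that $z\in C$. By the maximality of $C_0$, the set $S_z$ meets $Y$ or some $S_v$ with $v\in C_0$. The intersection has at least $L$ vertices. Choose $x\notin B$ in it, and a star edge $e$ through $z$ and $x$.

Suppose that $z\notin C$. Then $z$ is the head of at least $L$ locked edges of $H_2$. Choose one, $e$, whose pair avoids $B$ and the $\Gamma_0$-partners of the vertices of $B$. This pair is not in $\Gamma_0$. By the maximality of $\Gamma_0$, one of its vertices $x$ satisfies (i) or (ii), or lies in a pair $xx'\in\Gamma_0$. In the last case $x'\notin B$, and $x'$ is not in the pair of $e$. Also $x'\ne z$, because $z\in Y$. So (iii) holds.

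In case (i), add to $e$ an edge with head $x$. In case (ii), add a star edge through $x$ and $v$, and then another edge with head $v$. In case (iii), add a locked edge $xx'y$, and then another edge with head $y$. This proves the claim.

Now suppose that $H_2$ contains a loose path with $2t$ edges, and treat its two end edges in turn. If the head of an end edge does not lie in the neighbouring edge, attach a new edge at that head. If it does, replace the end edge by a path from the claim, with $B$ the set of the other vertices of the current path.

Each operation either gains two edges, or gains one edge and keeps the path disjoint from $C_0$. After at most two operations we have a loose path with at least $2t+2$ edges, a contradiction. ∎

## 5. The upper bounds in Theorems 2 and 3

Let $\gamma=1$ for Theorem 2, and $\gamma=13/12$ for Theorem 3(a). For $u\ge0$, put
$$\varphi(u)=\min\Big\{1,\;\max\big\{\min(\gamma u,\tfrac12),\;1-\gamma(1-u)\big\}\Big\}.$$
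This function is nondecreasing and satisfies $\varphi(u)\le\gamma u$. For $\gamma=1$ it is $\min(1,u)$. For nonnegative $u_j$,
$$\sum_ju_j\ge1-\delta\quad\Longrightarrow\quad\sum_j\varphi(u_j)\ge1-\gamma\delta. \tag{1}$$
To see this, we may assume that every $u_j<1$ and that at most one $\varphi(u_j)$ is at least $1/2$. Then $\varphi(u_j)=\gamma u_j$ for all but at most one $j$, and $\varphi(u_j)\ge\gamma u_j+1-\gamma$ for that one.

Put $h(x)=\varphi(kx^{k-1})$. Let $\rho$ be the supremum of $\sum_i h(x_i)$ over finite sequences of nonnegative numbers with $\sum_i x_i\le1$. We show that
$$R(P_\ell^{(k)};r)\le(\rho+o(1))\,tr. \tag{2}$$

Fix a small $\delta>0$, and take $\eta$ from Lemma 6. Consider an $r$-colouring of the $k$-subsets of $[n]$ with no monochromatic $P_\ell^{(k)}$. We may assume that $n\ge r$ and that $r$ is large. Since $\ell\le2t+2$, Proposition 8 partitions all but at most $\eta n^k$ of the $k$-sets into $tr$ basic $k$-graphs.

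Give an edge of the first basic kind entirely to its vertex $v\in C_0$. Divide an edge of the second kind equally between the two vertices of its pair. Let $\mu$ be the measure given by Lemma 6 for these shares.

Fix one of the basic $k$-graphs, and let $u_v$ be its contribution to the load of $v$. For $v\in C_0$ we have $u_v\le k\mu(S_v)^{k-1}$, so $\varphi(u_v)\le h(\mu(S_v))$.

If $k=3$, a vertex $x\in X$ with partner $x'$ has $u_x\le3\mu(x')\mu(Y)$. With $z=\mu(X\cup Y)$, we get
$$\sum_{x\in X}\varphi(u_x)\le3\gamma\,\mu(X)\mu(Y)\le\tfrac{3\gamma}4z^2\le z^2\le h(z).$$
The last step uses $\varphi(u)\ge u/3$ for $0\le u\le3$.

The sets $S_v$ and $X\cup Y$ are pairwise disjoint. Hence $\sum_v\varphi(u_v)\le\rho$ for each basic $k$-graph. Sum over the $tr$ basic $k$-graphs, and apply (1) at every vertex of load at least $1-\delta$. This gives
$$(1-\delta)(1-\gamma\delta)\,n\le\rho\,tr.$$
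As $\delta$ is arbitrary, (2) follows.

It remains to evaluate $\rho$. Put $a=k^{-1/(k-1)}>1/2$. Since $h(x)=1$ for $x\ge a$, we may assume that all $x_i\le a$.

**Theorem 2.** Here $h(x)=kx^{k-1}$ is convex on $[0,a]$. If two entries lie outside $\{0,a\}$, we can move them in opposite directions, without decreasing $\sum_i h(x_i)$, until one reaches $0$ or $a$. So we may assume that at most one entry lies outside $\{0,a\}$. At most one entry equals $a$, and therefore
$$\rho=1+k(1-a)^{k-1}=1+(1/a-1)^{k-1}=1+\varepsilon_k .$$

**Theorem 3(a).** Here $a=1/\sqrt3=0.57735\ldots$. Put $b=\sqrt{2/13}=0.39223\ldots$. Then
$$h(x)=\tfrac{13}4x^2\ \text{ on }[0,b],\qquad h(x)=\max\big\{\tfrac12,\;\tfrac{13}4x^2-\tfrac1{12}\big\}\ \text{ on }[b,a].$$
Both pieces are convex, so we may assume that at most one entry lies outside $\{0,b,a\}$. The possibilities are as follows.

| Entries equal to $a$ or $b$ | Bound on $\sum_i h(x_i)$ |
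|---|---|
| $a,b$ | $\frac32+\frac{13}4(1-a-b)^2<1.5031$ |
| $a$ | $1+h(1-a)=\frac32$ |
| $b,b$ | $1+h(1-2b)<\frac32$ |
| $b$, or none | $\frac12+1$ |

Thus $\rho<1.5031$, and (2) completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

Put $F=G^{(k)}$ and $t=\sigma-1$.

**Lower bound.** Take $m$ blocks $T_1,\dots,T_m$ of $t$ vertices. Colour $i$ consists of the $k$-sets meeting $T_i$ exactly once. It is $F$-free because $t<\sigma$.

Every remaining $k$-set meets each block in no vertex or in at least two. Choose independent, uniformly random subsets $Q_i\subseteq T_i$. Form a colour from the remaining $k$-sets that are unions of some of the $Q_i$. No two of its edges meet in exactly one vertex, so it is $F$-free.

Each remaining $k$-set belongs to this colour with probability at least $2^{-tk}$. By a union bound, $O(\log m)$ such colours suffice to cover them all.

**Upper bound.** Note that $s\le w+1\le k-2$. Fix $\delta$, take $\eta$ from Lemma 6, and consider an $r$-colouring on $n\ge r$ vertices with no monochromatic $F$.

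Apply Lemma 7 with $\eta/2$ to each colour, and keep only the edges meeting its set $C$ exactly once. For $v\in C$, let $H_v$ be the family of $(k-1)$-sets that form a kept edge with $v$.

While some $s$-set lies in at least one but fewer than $|V(F)|\,n^{k-2-s}$ members of some $H_v$, delete those members. This loses $O(n^{k-2})$ edges per colour. Let $\partial H_v$ be the family of $s$-sets contained in the remaining members. Every such $s$-set extends to a member of $H_v$ that avoids any $|V(F)|-1$ other prescribed vertices.

We claim that any $t+1$ of the families $\partial H_v$ of one colour have only $o(n^s)$ common members. Otherwise their intersection contains a complete $s$-partite $s$-graph with parts of size $|V(F)|$, since by a theorem of Erdős [5] every large $s$-graph of positive density does.

Embed $G-I$ in these parts according to a proper colouring. Assign the $t+1$ centres $v$ bijectively to the vertices of $I$ and the edges of $G-I$. Each edge of $G$ now corresponds to a centre $v$ together with one embedded vertex, or with two embedded vertices in different parts. Extend these embedded vertices by unused vertices, first to a transversal of the parts and then to a member of $H_v$. Doing this for every edge produces $F$, which proves the claim.

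Give every kept edge entirely to its centre, and take $\mu$ from Lemma 6. In one colour, let $p_v$ be the probability that $s$ independent samples from $\mu$ form a member of $\partial H_v$. Since $|C|\le M$ and $\mu\le1/(\delta n)$, the claim gives
$$\sum_{v\in C}p_v\le t+o(1).$$

This colour contributes $u_v=kc_v$ to the load of $v$, where $c_v$ is the probability that $k-1$ independent samples form a member of $H_v$. We use Finner's generalized Hölder inequality [6] in the following form: if all $s$-coordinate projections of an event in a $d$-fold product probability space have measure at most $p$, then the event has measure at most $p^{d/s}$. It gives $c_v\le p_v^{(k-1)/s}$. Hence
$$\sum_v\min(1,u_v)\le\sum_v(kc_v)^{s/(k-1)}\le k^{s/(k-1)}\,(t+o(1)).$$

Summing over the colours and using (1) with $\gamma=1$, we obtain
$$(1-\delta)^2n\le k^{s/(k-1)}(t+o(1))\,r .$$
As $\delta$ is arbitrary, the theorem follows. ∎

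## 7. Open problems

We have not determined $\lim_{r\to\infty}R(P_3^{(k)};r)/r$, nor shown that it exists. For $k=3$, all limit points lie between $1.2$ and $1.504$. For large $k$, their excess over $1$ lies between $4^{-k^{k+1}}$ and $k^{-(1-o(1))k}$. It would be interesting to know whether this excess is doubly exponentially small.

## References

1. Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta, H. Wu, *Large supports are required for well-supported Nash equilibria*, arXiv:1504.03602.
2. T. Bohman, E. Zhu, *On multicolor Ramsey numbers of triple system paths of length 3*, arXiv:1907.05236.
3. X. Cao, C. Wang, *Ramsey numbers of fixed-length cycles, paths and stars in set-colored triple systems*, arXiv:2611.31290.
4. A. Dudek, A. Ruciński, *Monochromatic loose paths in multicolored $k$-uniform cliques*, Discrete Math. Theor. Comput. Sci. 21(4) (2019), #7.
5. P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.
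6. H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992), 1893–1901.
7. Z. Füredi, *On finite set-systems whose every intersection is a kernel of a star*, Discrete Math. 47 (1983), 129–132.
8. Z. Füredi, T. Jiang, R. Seiver, *Exact solution of the hypergraph Turán problem for $k$-uniform linear paths*, Combinatorica 34 (2014), 299–322.
9. A. Gyárfás, G. Raeisi, *The Ramsey number of loose triangles and quadrangles in hypergraphs*, Electron. J. Combin. 19(2) (2012), #P30.
10. J. Han, J. Polcyn, A. Ruciński, *Turán and Ramsey numbers for 3-uniform minimal paths of length 4*, arXiv preprint, September 2020.
11. T. Łuczak, J. Polcyn, *On the multicolor Ramsey number for 3-paths of length three*, Electron. J. Combin. 24(1) (2017), #P1.27.
12. T. Łuczak, J. Polcyn, A. Ruciński, *On multicolor Ramsey numbers for loose $k$-paths of length three*, arXiv:1703.09687.
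13. J. Nash, *Non-cooperative games*, Ann. of Math. 54 (1951), 286–295.
14. J. Polcyn, *One more Turán number and Ramsey number for the loose 3-uniform path of length three*, Discuss. Math. Graph Theory 37 (2017), 443–464.
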